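\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tn}{|\!|\!|}

\begin{document}

\title{Edge currents without edges: \\ when they flow and when they stop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Landau Hamiltonian with a perturbation which is
periodic in one direction and confined to a strip. For $N$ point
obstacles per period, with arbitrary positions and couplings, we
prove that every Landau gap contains exactly $N$ bands, all of them
absolutely continuous. For potential obstacles occupying a
prescribed region we show that absolute continuity away from the
Landau levels is generic. It is not universal, however: for any
field, any period, and any energy in a gap we construct a smooth
potential of a fixed sign which has an exactly flat band at that
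energy.
\end{abstract}

\vspace{8mm}

\noindent A charged particle moving in a plane perpendicular to a
homogeneous magnetic field stays localized unless an infinitely
extended object guides it. The best known guide is a boundary
\cite{hal}, for which the transport is well understood
mathematically \cite{bp,fgw}; a translationally invariant variation
of the field can serve too \cite{iwa}. Exner, Joye, and
Kova\v{r}\'{\i}k \cite{ejk} found that much less is needed. They
proved that a straight equidistant chain of identical point
obstacles produces absolutely continuous bands in the gaps between
the Landau levels, although almost no classical orbit hits it.

Their argument depends on having one obstacle per period, so that
the spectral condition is a scalar equation. They also pointed to
potential obstacles as the more realistic model, and the knowledge
about those remains partial. With a parabolic confinement added,
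absolute continuity was proved for bounded potentials which are
either transverse, or longitudinal and periodic, and at low energies
for weak periodic ones \cite{ejk2}. Without the confinement,
sufficient conditions are known for potentials which do not vary
along the guide \cite{es}.

More attention was paid to doubly periodic perturbations with a
rational flux. Lattices of point interactions have bands which may
be absolutely continuous or degenerate \cite{gey,en}. Klopp
\cite{kl} showed that a generic doubly periodic potential makes the
spectrum absolutely continuous. Danilov found nonconstant exceptions,
in which the eigenvalue is a Landau level shifted by the mean value
of the potential -- see \cite{dan} and references therein. Recall
also that Fefferman, Shapiro, and Weinstein \cite{fsw} cancelled the
tunneling between two magnetic wells by a small change of their
shape, and suggested this as a route to nearly flat bands. None of
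these results decides whether a general periodic chain can have a
flat band between the Landau levels.

In this letter we answer the question in three steps. First we extend
the theorem of Ref.~\cite{ejk} to {\em every} periodic chain with
finitely many point obstacles per period, for instance a zigzag, a
ladder, or a ribbon of any width, and we count the bands. Then we
show that potential obstacles supported in any given region have
generically the same transport property. Finally, we prove that the
word ``generically'' cannot be dropped: an arbitrarily small periodic
ripple on a wide potential ridge can create a flat band at a
prescribed energy. To our knowledge, this is the first example of
its kind.

We put $\hbar=c=e=2m=1$ and write the free Hamiltonian as
\begin{equation}
H_0=(-i\partial_x+By)^2-\partial_y^2\,,\qquad B>0\,.
\end{equation}
Its spectrum is the set $\LL$ of the Landau levels $z_n=B(2n+1)$,
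$n=0,1,\dots$. By a {\em gap} we mean a component of
$\R\setminus\LL$, including $(-\infty,B)$. All our operators commute
with the shift by $\vec\ell=(\ell,0)$, so they decompose as
\begin{equation} \label{bloch}
H=\frac{\ell}{2\pi}\int^\oplus_{|\theta\ell|\le\pi}H(\theta)\,d\theta\,,
\end{equation}
where $H(\theta)$ acts on functions which satisfy
$\psi(x+\ell,y)=e^{i\theta\ell}\psi(x,y)$ and are square integrable
over $(0,\ell)\times\R$. The eigenspace of $H_0(\theta)$ referring to
$z_n$ has the orthonormal basis
\begin{equation} \label{basis}
\phi_{nm}(x,y)=c_n\,e^{ik_mx-(By+k_m)^2/2B}\,
h_n\!\left(\frac{By+k_m}{\sqrt B}\right),\quad
k_m=\theta+\frac{2\pi m}{\ell}\,,
\end{equation}
where $m\in\Z$ and $h_n$ is the Hermite polynomial.

We shall use the usual criterion of absolute continuity. Suppose
that, for all but countably many $\theta$, the spectrum of
$H(\theta)$ outside $\LL$ is covered by a countable family of
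branches, each real-analytic and nonconstant on an interval. If
$Z\subset\R\setminus\LL$ is a null set, so is the set of $\theta$ for
which $\sigma(H(\theta))$ meets $Z$. The spectral projection of $H$
on $Z$ then vanishes, and $H$ is purely absolutely continuous outside
$\LL$.

Let us begin with point obstacles. We place them at $\vec
a_j+\Z\vec\ell$, where the points $\vec a_j=(x_j,y_j)$,
$j=1,\dots,N$, are distinct modulo $\vec\ell$ and otherwise arbitrary.
Functions from the domain behave near $\vec a_j$ as $L_{0,j}\ln|\vec
x-\vec a_j|+L_{1,j}+o(1)$. Given a Hermitian $N\times N$ matrix $A$,
we define $H_A(\theta)$, and thus $H_A$, by the conditions
\cite{aghh}
\begin{equation} \label{bc}
L_{1,j}+2\pi\sum_{k=1}^N A_{jk}L_{0,k}=0\,,\qquad j=1,\dots,N\,.
\end{equation}
Local interactions correspond to diagonal matrices, and the model of
Ref.~\cite{ejk} to $N=1$.

The free Green's function is known explicitly -- see, e.g.,
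\cite{gey}. With $\kappa=(B-z)/2B$ and the confluent hypergeometric
function $U$ it reads
\begin{equation} \label{green}
G(\vec x,\vec x';z)=\frac{\Gamma(\kappa)}{2B}\,
U\Big(\kappa,1;\frac B2|\vec x-\vec x'|^2\Big)\,\Pi(\vec x,\vec x')\,,
\end{equation}
where
\begin{equation} \label{proj}
\Pi(\vec x,\vec x')=\frac{B}{2\pi}
\exp\Big(-\frac{iB}{2}(x-x')(y+y')-\frac B4|\vec x-\vec x'|^2\Big)
\end{equation}
is the kernel of the projection onto the lowest Landau level. Near
the diagonal we have $G=-\frac1{2\pi}\ln|\vec x-\vec x'|+\xi(z)+o(1)$,
where $\xi(z)$ differs from $-\Gamma'(\kappa)/4\pi\Gamma(\kappa)$ by
a constant. We introduce the matrix
\begin{equation} \label{Q}
Q_{jk}(\theta,z)=\sum_{n\in\Z}e^{-in\theta\ell}\,
G(\vec a_j+n\vec\ell,\vec a_k;z)\,,
\end{equation}
in which the term with $j=k$ and $n=0$ is replaced by $\xi(z)$. It is
entire in $\theta$, analytic in $z\notin\LL$, and Hermitian if both
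are real. By Krein's formula \cite[App.~A]{aghh} the resolvents of
$H_A(\theta)$ and $H_0(\theta)$ differ by an operator of rank $N$, and
\begin{equation} \label{krein}
\dim\ker(H_A(\theta)-z)=\dim\ker(Q(\theta,z)-A)\,,\qquad z\notin\LL\,.
\end{equation}
Furthermore, the first resolvent identity and (\ref{basis}) give
\begin{equation} \label{dQ}
\partial_zQ(\theta,z)=\sum_{n=0}^\infty\frac{P_n(\theta)}{(z_n-z)^2}\,,
\qquad P_n(\theta)_{jk}=\sum_{m\in\Z}
\phi_{nm}(\vec a_j)\,\overline{\phi_{nm}(\vec a_k)}\,.
\end{equation}

The basic observation is that {\em each $P_n(\theta)$ is positive
definite for every real $\theta$}. Indeed, put $w_j=x_j+iy_j$. Up to
nonzero factors which depend on $m$ alone or on $j$ alone,
$\phi_{nm}(\vec a_j)$ equals $\zeta_j^m$ times a nonzero polynomial in
$m$, where $\zeta_j=e^{2\pi iw_j/\ell}$. The numbers $\zeta_j$ are
distinct and nonzero, so these $N$ sequences are linearly independent
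and their Gram matrix is regular.

This allows us to count the bands. By (\ref{dQ}) all the ordered
eigenvalues of $Q(\theta,z)-A$ increase strictly in each gap, tend to
$+\infty$ as $z\to z_n-$, and tend to $-\infty$ as $z\to z_n+$. They
also tend to $-\infty$ as $z\to-\infty$. In that limit
$\xi(z)\to-\infty$, while the rest of (\ref{Q}) vanishes because
$\Gamma(\kappa)U(\kappa,1;t)=\int_0^\infty
e^{-ts}s^{\kappa-1}(1+s)^{-\kappa}ds$ decreases to zero. Hence each
of them has exactly one zero in each gap, and this zero depends
continuously on $\theta$. By (\ref{krein}) we get $N$ band functions
per gap, whose ranges are compact subsets of the open gap. The Landau
levels themselves remain infinitely degenerate eigenvalues of each
fiber, since free eigenfunctions vanishing at the $N$ points $\vec
a_j$ satisfy (\ref{bc}).

To exclude flat bands we have to show that
$D(\theta,z)=\det(Q(\theta,z)-A)$ does not vanish identically in
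$\theta$ for any real $z\notin\LL$. Following Thomas \cite{tho} we
make the quasimomentum complex. In contrast to the usual situation,
the free resolvent then becomes large rather than small. However,
along the sequence $\theta_s=iB\ell s/2$, $s=1,2,\dots$, its leading
part can be computed. Denote $\pi_{jk}(n)=\Pi(\vec a_j+n\vec\ell,\vec
a_k)$. From (\ref{proj}) we get
$$
\pi_{jk}(n)=\pi_{jk}(0)\,
\exp\Big(-\frac{B\ell^2n^2}{4}-\frac{B\ell n}{2}(w_j-\bar w_k)\Big)\,,
$$
and consequently
\begin{equation} \label{shift}
e^{-i(s+m)\theta_s\ell}\,\pi_{jk}(s+m)=
e^{B\ell^2s^2/4}\,e^{-B\ell s(w_j-\bar w_k)/2}\,\pi_{jk}(m)\,.
\end{equation}
Write the coefficients of the series (\ref{Q}) as
$u_{jk}(n)\pi_{jk}(n)$. The asymptotics
$U(\kappa,1;t)=t^{-\kappa}(1+{\cal O}(t^{-1}))$ as $t\to\infty$
\cite[Chap.~13]{as} implies
$u_{jk}(n)=\gamma|n|^{-2\kappa}(1+o(1))$ as $|n|\to\infty$, where
$\gamma=\Gamma(\kappa)(B\ell^2/2)^{-\kappa}/2B$ is nonzero and
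independent of $j,k$. Now (\ref{shift}) yields
\begin{equation} \label{limit}
\frac{e^{B\ell sw_j/2}\,Q_{jk}(\theta_s,z)\,e^{-B\ell s\bar w_k/2}}
{\gamma s^{-2\kappa}\,e^{B\ell^2s^2/4}}
=\sum_{m\in\Z}\pi_{jk}(m)\,\frac{u_{jk}(s+m)}{\gamma s^{-2\kappa}}
\;\longrightarrow\;\sum_{m\in\Z}\pi_{jk}(m)
\end{equation}
as $s\to\infty$. The limit is justified by dominated convergence,
because the fraction in the sum is ${\cal O}((1+|m|)^{2|\kappa|})$
uniformly in $s$. The last sum is the kernel of the lowest Landau
projection in the fiber $\theta=0$, that is, $P_0(0)_{jk}$.

If we replace $Q$ by $A$ on the left-hand side of (\ref{limit}), the
result tends to zero. Thus $Q(\theta_s,z)-A$, multiplied from both
sides by regular diagonal matrices, converges to a regular matrix,
and $D(\theta_s,z)\ne0$ for large $s$. The entire function
$D(\cdot,z)$ has therefore isolated zeros only, so no band function
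is constant on an interval. Finally, the band functions are
continuous roots of the analytic equation $D=0$, and by the
Weierstrass preparation theorem they are real-analytic outside a
discrete set. We have proved the following claim: \\[2mm]
{\em Theorem 1.} For any $B,\ell>0$, any points $\vec a_1,\dots,\vec
a_N$ distinct modulo $\vec\ell$, and any Hermitian $A$, the Landau
levels are isolated eigenvalues of $H_A$ of infinite multiplicity,
and the rest of the spectrum is purely absolutely continuous. Each
gap, including $(-\infty,B)$, contains exactly $N$ bands, possibly
overlapping, and none of the band functions is constant on an
interval. \vspace{2mm}

Let us pass to potential obstacles. We fix a nonempty open set
$\Omega\subset\R^2$ which is invariant under the shift by $\vec\ell$
and bounded in the $y$ direction, for example a row of discs. Let
$\VV$ be the Banach space of real continuous $\vec\ell$-periodic
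functions vanishing outside $\Omega$, with the supremum norm, and put
$H_V=H_0+V$. We adapt the strategy of Klopp \cite{kl}: a flat band
which survives all perturbations must have Bloch functions whose
modulus does not depend on $\theta$.

After conjugation by $e^{i\theta x}$ the fibers $H_V(\theta)$ form an
analytic family of type (A), and $V$ is compact relative to
$H_0(\theta)$. The fiber spectrum outside $\LL$ is thus discrete, and
it is given locally by analytic branches with analytic projections
\cite[Chap.~VII]{ka}. For $E\in\R\setminus\LL$ we apply the analytic
Fredholm theorem \cite[Thm.~I.5.1]{gk} to $V(H_0(\theta)-E)^{-1}$. It
shows that $\dim\ker(H_V(\theta)-E)$ equals its minimum $d_V(E)$ at
all but finitely many points of the Brillouin zone. We call $E$ {\em
flat} if $d_V(E)>0$. If there is no flat energy, $H_V$ is purely
absolutely continuous outside $\LL$.

Take a compact interval $I\subset\R\setminus\LL$ and put
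$M(V)=\sum_{E\in I}d_V(E)$, which is finite. For each $E\in I$ choose
a $\theta_E$ at which the minimum is attained, and a small open
interval $\Delta_E\ni E$ whose closure contains no other spectral
point of $H_V(\theta_E)$. For $V'$ close to $V$ the operator
$H_{V'}(\theta_E)$ has exactly $d_V(E)$ eigenvalues in $\Delta_E$,
counting multiplicity, so
\begin{equation} \label{usc}
\sum_{E'\in\Delta_E\cap I}d_{V'}(E')\le d_V(E)\,.
\end{equation}
Covering $I$ by finitely many such intervals we see that $M$ is upper
semicontinuous. In particular, the set $\{M=0\}$ is open.

Suppose that it is not dense, so that $M>0$ on a nonempty open set.
We pass to the open subset where $M$ takes its least value. There
(\ref{usc}) holds with equality, so the number of distinct flat
energies in $I$ cannot drop under a small perturbation. We pass once
more to the open subset where this number is largest. In the
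resulting set, every flat energy in $I$ moves continuously with the
potential and keeps its multiplicity.

We pick from this set a $V$ whose closed support lies in $\Omega$;
such potentials are dense in $\VV$. Then $V$ vanishes in a halfplane
$y>y_*$ which meets $\Omega$. Eigenfunctions of $H_V(\theta)$ are
real-analytic in this halfplane, and by unique continuation
\cite[Thm.~17.2.6]{ho} they do not vanish identically there. Let
$E\in I$ be flat and let $P(\theta)$ be the corresponding
eigenprojection at a nonexceptional $\theta$. This eigenvalue neither
splits nor ceases to be flat under the perturbation $sW$, $W\in\VV$,
for small $s$. First-order perturbation theory therefore gives
\begin{equation}
P(\theta)WP(\theta)=\mu(W)P(\theta)
\end{equation}
with $\mu(W)$ independent of $\theta$. Two orthogonal eigenfunctions
would then satisfy $\bar\psi_1\psi_2=0$ in $\Omega$, which the
analyticity excludes. Hence $d_V(E)=1$, and the modulus of the
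normalized eigenfunction $\psi_\theta$ is independent of $\theta$ in
$\Omega$, and thus in the whole halfplane. This extends to the
exceptional values of $\theta$, through which $P(\theta)$ continues
analytically.

Choose a point $(x_0,y_0)$ of the halfplane where the modulus is
nonzero, and fix the phase by $\psi_\theta(x_0,y_0)>0$. Then
$\psi_\theta$ is periodic in $\theta$, and by elliptic regularity it
is continuous in $\theta$ together with all its spatial derivatives in
the halfplane. The analytic functions $\psi_\theta(\cdot,y_0)$ have
the same zeros with the same orders, so
$\psi_\theta(x,y_0)/\psi_0(x,y_0)$ extends to a continuous unimodular
function of $(\theta,x)$. Its winding number over the Brillouin zone
cannot depend on $x$. However, the function equals $1$ at $x_0$ and
$e^{i\theta\ell}$ at $x_0+\ell$, which is a contradiction. Thus
$\{M=0\}$ is open and dense.

We should also check that there is some spectrum outside $\LL$. This
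property is stable under small changes of $V$. If it fails, then
$H_V\psi=z_n\psi$ holds for some $n$ and $\psi\ne0$. Take a nonzero
$W\ge0$ from $\VV$; by unique continuation $(\psi,W\psi)>0$. The
inclusion $\sigma(H_{V+sW})\subset\LL$ would imply
$2B|H_{V+sW}-z_n|\le(H_{V+sW}-z_n)^2$, and hence
$2B|s|(\psi,W\psi)\le s^2\|W\psi\|^2$. This is false for small
$s\ne0$, so the property holds on an open dense set. Exhausting
$\R\setminus\LL$ by countably many intervals $I$ and using Baire's
theorem, we arrive at our second result: \\[2mm]
{\em Theorem 2.} For any $B,\ell>0$ and any $\Omega$ as above there is
a dense $G_\delta$ set of potentials $V\in\VV$ for which the spectrum
of $H_0+V$ outside the Landau levels is nonempty and purely absolutely
continuous. \vspace{2mm}

In view of Theorem~1 one might expect that flat energies never occur.
The rest of the letter shows that they do. Fix a real $E\ne B$ and a
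smooth $\chi:\R\to[0,1]$ equal to one on $(-\infty,0]$ and to zero on
$[1,\infty)$. For $a>0$ consider the ridge
\begin{equation} \label{ridge}
V_a(y)=(E-B)\,\chi(|y|-a)\,.
\end{equation}
The operator $H_0+V_a$ is purely absolutely continuous,
cf.~\cite{es}: its band functions are analytic in the momentum, tend
to the Landau levels at infinity, and differ from them because $V_a$
has a fixed sign. For $a=\infty$, on the other hand, any function
from the lowest Landau level would be an eigenfunction with the energy
$E$. We are going to keep one of them alive for a large finite $a$ by
adding a periodic ripple $W(x,y)$, which we treat as an unknown.

By scaling we may put $B=1$. Since a function of period $\ell/n$ is
also $\ell$-periodic, we may suppose that $\omega=2\pi/\ell\ge1$. All
we need to know about $Y=V_a-(E-1)$ is that it vanishes for $|y|\le
a$, and that $Y$ and each of its derivatives are bounded uniformly in
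$a$. We seek the eigenfunction in the form
\begin{equation} \label{ansatz}
\psi=e^{-y^2/2-(x+iy)^2/8}\,u\,,\qquad
u(x,y)=1+\int_\R v(p,y)\,e^{ipx}\,dp\,.
\end{equation}
The prefactor belongs to the lowest Landau level and has the modulus
$e^{-(x^2+3y^2)/8}$. A direct computation turns
$(H_0+V_a+W-E)\psi=0$ into
\begin{equation} \label{ueq}
\Big(\frac{x-3iy}{2}-\partial_x+i\partial_y\Big)
(\partial_x+i\partial_y)u+(Y+W)u=0\,.
\end{equation}

To handle Fourier series and integrals together, let $\nu$ be the sum
of the Lebesgue measure and the counting measure of $\omega\Z$. We let
a real function $F(p,y)$ represent $\int F(p,y)e^{ipx}\nu(dp)$. Thus
$Y$ is supported at $p=0$, the Fourier coefficients $W(m,y)$ of the
ripple are supported at $m\in\omega\Z$, and $v$ is set to zero on
$\omega\Z$. We write $(W*v)(p,y)=\sum_mW(m,y)v(p-m,y)$. The equation
(\ref{ueq}) then becomes
\begin{equation} \label{veq}
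e^{\varphi}\Big(\partial_y+\frac12\partial_p\Big)e^{-\varphi}\,
(\partial_y+p)v=\big(Y+W+Yv+W*v\big)\,\nu\,,\qquad
\varphi=py+\frac{y^2}{2}\,,
\end{equation}
in the sense of distributions.

The construction rests on the choice of the norms. For
$0\le\sigma\le1$ we put $\Lambda_\sigma=(|y|+\sigma)|p|-y^2/4$ and
\begin{gather*}
|F|_\sigma(y)=\int e^{\Lambda_\sigma}|F(p,y)|\,\nu(dp)\,,\qquad
\|F\|_\sigma=\int|F|_\sigma(y)\,dy\,,\\
\tn F\tn_\sigma=\|F\|_\sigma+
\operatorname*{ess\,sup}_y|F|_\sigma(y)\,.
\end{gather*}
For a function of one variable we put $\|f\|_\sigma=\int
e^{\sigma|t|/2}|f(t)|\,dt$. The letter $c$ will denote constants
independent of $a$ and $\sigma$. If $W$ vanishes for $|y|>4\omega$,
the inequality $|p|\le|m|+|p-m|$ gives
\begin{equation} \label{conv}
\|W*v\|_\sigma\le c\,\|W\|_\sigma\,\tn v\tn_\sigma\,.
\end{equation}

Let us invert the two factors on the left-hand side of (\ref{veq}).
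The first one differentiates along the lines $y-2p=t$. Its inversion
in our spaces is obstructed by the integrals along them,
\begin{equation} \label{R}
(RF)(t)=\int(e^{-\varphi}F)(p,t+2p)\,\nu(dp)\,.
\end{equation}
Since $\sigma|y-2p|/2-\varphi\le\Lambda_\sigma+|y|/2-y^2/4$, we have
\begin{equation} \label{Rbound}
\|RF\|_\sigma\le\big\|e^{|y|/2-y^2/4}F\big\|_\sigma\,.
\end{equation}
We integrate from infinity towards the axis $y=0$. For
$p\notin\omega\Z$ put
\begin{equation} \label{K}
(KF)(p,y)=\mp2\int_{\pm(p'-p)>0}
e^{\varphi(p,y)-\varphi(p',y')}F(p',y')\,\nu(dp')\,,\qquad\pm y>0\,,
\end{equation}
where $y'=y+2(p'-p)$, and let $KF=0$ on $\omega\Z$. If $RF=0$, the two
expressions in (\ref{K}) agree almost everywhere in the whole plane,
and $g=KF$ solves
$e^\varphi(\partial_y+\frac12\partial_p)e^{-\varphi}g=F\nu$.

To estimate $K$, notice that
$$
\Lambda_\sigma+\varphi=(|py|+py)+\frac{y^2}{4}+\sigma|p|\,.
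$$
In (\ref{K}) the point $y$ lies between $0$ and $y'$. As we go from
$(p,y)$ to $(p',y')$ the first term does not decrease, the second one
grows by at least $|y'-y||y'|/4$, and the third one drops by at most
$|y'-y|/2$. Integrating over $p$ with $dy'=2|dp|$ we get
\begin{equation} \label{Kbound}
|KF|_\sigma(y)\le\int k(y,y')\,|F|_\sigma(y')\,dy'\,,
\end{equation}
where $k(y,y')=e^{-|y'-y|(|y'|-2)/4}$ if $y$ lies between $0$ and
$y'$, and $k=0$ otherwise. This kernel is bounded, and $\int
k(y,y')\,dy\le c(1+|y'|)^{-1}$.

The second factor, $\partial_y+p$, has the right inverse
\begin{equation}
(Sg)(p,y)=\int_{-4p}^y e^{-p(y-y')}g(p,y')\,dy'\,.
\end{equation}
With the weight included its kernel is $e^{h(y')-h(y)}$, where
$h(y)=py-|py|+y^2/4$. For $p\ge0$ we have $h=y^2/4$ if $y\ge0$, and
$h=(y+4p)^2/4-4p^2$ if $y\le0$. Let $y'$ lie between $-4p$ and $y$.
Then $h(y)-h(y')$ is at least $(y-y')^2/4$ if $y,y'$ have the same
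sign, and at least $(y^2+y'^2)/4$ otherwise. The case $p<0$ is
symmetric. The kernel is thus bounded by $e^{-(y-y')^2/8}$, so that
$\tn Sg\tn_\sigma\le c\|g\|_\sigma$. Combining this with
(\ref{Rbound}) and (\ref{Kbound}) we find
\begin{equation} \label{gain}
\|RF\|_\sigma+\tn SKF\tn_\sigma\le
c\,\big\|(1+|y|)^{-1}F\big\|_\sigma\,.
\end{equation}
The factor $(1+|y|)^{-1}$ makes $Y$ a small perturbation for large
$a$, whatever the value of $E$.

The task of the ripple is to cancel the obstruction (\ref{R}). Take a
smooth nondecreasing $\eta$ with $\eta(y)=0$ for $y\le\omega$ and
$\eta(y)=1$ for $y\ge2\omega$. For $m\in\omega\Z$ define
$$
\rho_m(y)=\begin{cases}
\eta(y)-\eta(y-2\omega)\,, & m<0\,,\\
1-\eta(y-2\omega)-\eta(-y-2\omega)\,, & m=0\,,\\
\eta(-y)-\eta(-y-2\omega)\,, & m>0\,.
\end{cases}
$$
These functions are nonnegative, vanish for $|y|\ge4\omega$, and
satisfy $\sum_m\rho_m(t+2m)=1$, because the sum telescopes. For
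$m\ne0$ we have $my\le-\omega^2$ on the support of $\rho_m$. To a real
function $f$ we assign the Fourier coefficients
\begin{equation} \label{J}
(Jf)(m,y)=\rho_m(y)\,e^{\varphi(m,y)}f(y-2m)\,,
\end{equation}
for which $RJf=f$. Since the potential has to be real, we add the
mirror image, $(J'f)(m,y)=(Jf)(-m,y)$ for $m\ne0$ and $(J'f)(0,y)=0$.
The sum $W_f=Jf+J'f$ represents the function
\begin{equation} \label{ripple}
e^{y^2/2}\Big(\rho_0(y)f(y)
+2\sum_{m\ne0}\rho_m(y)\,e^{my}f(y-2m)\cos mx\Big)\,.
\end{equation}
On the support of $\rho_m$ we have $|my|+my=0$, and therefore
\begin{equation} \label{Jbound}
\|J'f\|_\sigma\le\|Jf\|_\sigma\le c\,\|f\|_\sigma\,.
\end{equation}
The mirror image spoils the cancellation only a little. Indeed,
$|y+2m|\le|y-2m|$ holds on the same support, so
\begin{equation} \label{mirror}
\|RJ'f\|_\sigma\le\sum_{m\ne0}\int
e^{\sigma|y+2m|/2}\,e^{2my}\rho_m(y)\,|f(y-2m)|\,dy
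\le e^{-2\omega^2}\|f\|_\sigma\le\frac14\|f\|_\sigma\,.
\end{equation}

Now we can solve (\ref{veq}). Consider the map
$(f,v)\mapsto(\tilde f,\tilde v)$ given by
\begin{equation} \label{map}
F=J'f+Y+Yv+W_f*v\,,\qquad\tilde f=-RF\,,\qquad
\tilde v=SK(F+J\tilde f)\,.
\end{equation}
By construction $R(F+J\tilde f)=0$. At a fixed point $F+Jf$ equals
$Y+W_f+Yv+W_f*v$, so (\ref{veq}) holds with $W=W_f$.

Denote by $\delta$ the difference of the values at two arguments. By
(\ref{gain}), (\ref{Jbound}), and (\ref{mirror}) there is a constant
$c_0\ge1$, independent of $a$, such that
$$
\|\delta\tilde f\|_1\le\frac14\|\delta f\|_1+c_0X\,,\qquad
\tn\delta\tilde v\tn_1\le c_0\|\delta f\|_1+c_0X\,,
$$
where $X=\|(1+|y|)^{-1}\delta(Yv+W_f*v)\|_1$. We equip the pairs
$(f,v)$ with the complete norm $\|f\|_1+\tn v\tn_1/4c_0$ and consider
the closed ball of radius $a^{-1/2}$ around the origin. Since $Y$
vanishes for $|y|\le a$, the bound (\ref{conv}) gives there $X\le
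ca^{-1/2}(\|\delta f\|_1+\tn\delta v\tn_1)$ for $a\ge1$. The Lipschitz
constant of the map is thus at most $\frac12+ca^{-1/2}$. Moreover, by
(\ref{gain}) the image of the origin has norm at most $c/a$. For all
large $a$ the map is therefore a contraction of the ball into itself,
and the iterates $(f_n,v_n)$ starting from the origin converge to a
fixed point $(f,v)$.

So far we know only that $f$ is integrable. To prove that it is
smooth, we show that for every $k\ge0$ and $\sigma<1$ the quantity
\begin{equation} \label{smooth}
\|f_n^{(k)}\|_\sigma+\tn\partial_y^kv_n\tn_\sigma
\end{equation}
is bounded uniformly in $n$ and in $a\ge a_0$, with $a_0$ independent
of $k$ and $\sigma$. For $k=0$ this is already known. Suppose it holds
for all orders less than $k$. Notice that powers of $p$ or $m$ are
harmless, since we can absorb them by using the hypothesis with a
slightly larger $\sigma$. Let $F_n$ be the function $F$ of (\ref{map})
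at the $n$-th step. The Leibniz rule, (\ref{conv}), and the argument
which gave (\ref{Jbound}) show that $\partial_y^jF_n$ and
$\partial_y^jJf_{n+1}$ with $j<k$ are bounded in all the norms
$\|\cdot\|_\sigma$, $\sigma<1$.

Put $g_n=K(F_n+Jf_{n+1})$. The obstruction vanishes at each step, so
either formula (\ref{K}) represents $g_n$ in the whole plane, and
differentiation produces no singular term at $y=0$. With $s=2(p'-p)$
the exponent in (\ref{K}) equals $-ps-\frac32sy-s^2$. A derivative
with respect to $y$ thus either falls on the source or produces the
factor $-\frac32s$. The kernels $|y'-y|^ik(y,y')$ are bounded and have
bounded integrals over $y$, so the proof of (\ref{Kbound}) gives a
bound on $\tn\partial_y^jg_n\tn_\sigma$ for $j<k$. The equation
$\partial_yv_{n+1}=g_n-pv_{n+1}$ then bounds
$\tn\partial_y^kv_{n+1}\tn_\sigma$.

As for the first term in (\ref{smooth}), differentiating (\ref{R}) we
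get
$$
f_{n+1}^{(k)}=-R\big((\partial_y-p-y)^kF_n\big)
=-RJ'f_n^{(k)}-R\big(W_{f_n^{(k)}}*v_n\big)+r_n\,.
$$
The remainder $r_n$ involves derivatives of $Y$, derivatives of $v_n$
up to the order $k$, and derivatives of $f_n$ of orders less than $k$,
multiplied by polynomials in $p$ and $y$. The powers of $y$ are
absorbed by the Gaussian factor in (\ref{Rbound}), so
$\|r_n\|_\sigma\le C_{k,\sigma}$. By (\ref{mirror}) and (\ref{conv}),
$$
\|f_{n+1}^{(k)}\|_\sigma\le
\Big(\frac14+ca^{-1/2}\Big)\|f_n^{(k)}\|_\sigma+C_{k,\sigma}\,,
$$
where $c$ does not depend on $k$. For $a\ge a_0$ the bracket is at
most $\frac12$, and since $f_0=0$, the induction is complete.

It follows by interpolation that $f_n\to f$ in every Sobolev space
$W^{k,1}(\R)$, and that the norms of $f$ in these spaces are bounded
uniformly in $a$. At the same time $\int|f|\le a^{-1/2}$, so another
interpolation shows that $f$ and each of its derivatives tend to zero
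uniformly as $a\to\infty$. In the sum in (\ref{ripple}) we have
$e^{my}\le e^{-\omega|m|}$. Hence $W=W_f$ is a smooth real periodic
function supported in $|y|\le4\omega$, and it tends to zero uniformly
with all its derivatives.

It remains to look at the eigenfunction. The terms of (\ref{veq}) are
finite measures in $p$, or derivatives of such, with bounds locally
integrable in $y$. We may therefore undo the Fourier transformation
and obtain (\ref{ueq}) in the sense of distributions. We also have
$$
|u(x,y)-1|\le e^{y^2/4}\,\tn v\tn_1\le ca^{-1/2}e^{y^2/4}\,.
$$
Thus for large $a$ the function (\ref{ansatz}) is nonzero near the
axis and satisfies $|\psi|\le ce^{-(x^2+y^2)/8}$. The operator
$H_0+V_a+W$ is essentially self-adjoint on $C_0^\infty(\R^2)$, so this
square integrable solution is an eigenfunction. The eigenspace is
invariant under the shift by $\vec\ell$, which has no eigenvectors in
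$L^2(\R^2)$, so its dimension is infinite. Restoring the units, we can
state the result: \\[2mm]
{\em Theorem 3.} Let $B,\ell>0$ and a real $E\ne B$ be given, and let
$V_a$ be the ridge (\ref{ridge}). There is a $b>0$, depending on $B$
and $\ell$ only, with the following property. For every sufficiently
large $a$ one can find a real $W_a\in C^\infty(\R^2)$, which is
$\ell$-periodic in $x$ and vanishes for $|y|\ge b$, such that $E$ is
an eigenvalue of $H_0+V_a+W_a$ of infinite multiplicity. One of the
eigenfunctions is bounded by $e^{-B(x^2+y^2)/8}$. As $a\to\infty$, the
function $W_a$ and each of its derivatives tend to zero uniformly.
\vspace{2mm}

\noindent In particular, for large $a$ the potential $V_a+W_a$ is
nonnegative if $E>B$ and nonpositive if $E<B$. Its supremum norm
approaches $|E-B|$, so flat bands in the two lowest gaps occur already
for arbitrarily weak potentials. The example has two limitations. The
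ridge has to be wide, and its support is connected. We do not know
whether the exceptional potentials left by Theorem~2 can have a flat
band in a gap when $\Omega$ is a narrow strip or a row of disjoint
discs.

In conclusion, the transport found in Ref.~\cite{ejk} does not depend
on the simple geometry of that model. It occurs in every band of every
periodic chain with finitely many point obstacles per period, and at
all spectral energies outside the Landau levels for generic potential
obstacles. The two classes differ nevertheless. Finitely many
scatterers per period can never make a band in a gap flat, while a
smooth potential has enough freedom to do so at any chosen energy.

\begin{thebibliography}{99}

\bibitem{hal} B.I.~Halperin, {\em Phys. Rev.} {\bf B25} (1982),
2185--2190.

\bibitem{bp} S.~De Bi\`evre, J.V.~Pul\'e, {\em Math. Phys. Electron.
J.} {\bf 5} (1999), paper 3.

\bibitem{fgw} J.~Fr\"ohlich, G.M.~Graf, J.~Walcher, {\em Ann. Henri
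Poincar\'e} {\bf 1} (2000), 405--442.

\bibitem{iwa} A.~Iwatsuka, {\em Publ. RIMS} {\bf 21} (1985), 385--401.

\bibitem{ejk} P.~Exner, A.~Joye, H.~Kova\v{r}\'{\i}k: Edge currents in
the absence of edges, {\em Phys. Lett.} {\bf A264} (1999), 124--130;
cond-mat/9908248.

\bibitem{ejk2} P.~Exner, A.~Joye, H.~Kova\v{r}\'{\i}k: Magnetic
transport in a straight parabolic channel, {\em J. Phys.} {\bf A34}
(2001), 9733--9752; math-ph/0103036.

\bibitem{es} P.~Exner, D.~Spitzkopf: Magnetic transport due to a
translationally invariant potential obstacle, arXiv:2410.16036.

\bibitem{gey} V.A.~Geyler: The two-dimensional Schr\"odinger operator
with a uniform magnetic field, and its perturbation by periodic
zero-range potentials, {\em St. Petersburg Math. J.} {\bf 3} (1992),
489--532.

\bibitem{en} P.~Exner, K.~N\v{e}mcov\'a: Magnetic layers with periodic
point perturbations, {\em Rep. Math. Phys.} {\bf 52} (2003), 255--280.

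\bibitem{kl} F.~Klopp: Absolute continuity of the spectrum of a Landau
Hamiltonian perturbed by a generic periodic potential, {\em Math.
Ann.} {\bf 347} (2010), 675--687; arXiv:0904.2891.

\bibitem{dan} L.I.~Danilov: On eigenvalues of the Landau Hamiltonian
with a periodic electric potential, arXiv:2601.07495.

\bibitem{fsw} C.L.~Fefferman, J.~Shapiro, M.I.~Weinstein: Magnetic
double-wells: absence of tunneling, arXiv:2509.02857.

\bibitem{aghh} S.~Albeverio, F.~Gesztesy, R.~H\o egh-Krohn, H.~Holden:
{\em Solvable Models in Quantum Mechanics}, Springer, New York 1988.

\bibitem{tho} L.E.~Thomas, {\em Commun. Math. Phys.} {\bf 33} (1973),
335--343.

\bibitem{as} M.~Abramowitz, I.A.~Stegun, eds.: {\em Handbook of
Mathematical Functions}, Dover, New York 1965.

\bibitem{ka} T.~Kato: {\em Perturbation Theory for Linear Operators},
2nd edition, Springer, Berlin 1976.

\bibitem{gk} I.C.~Gohberg, M.G.~Krein: {\em Introduction to the Theory
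of Linear Nonselfadjoint Operators}, AMS, Providence 1969.

\bibitem{ho} L.~H\"ormander: {\em The Analysis of Linear Partial
Differential Operators III}, Springer, Berlin 1985.

\end{thebibliography}

\end{document}
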